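\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathcal S^+}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Ng}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,topsep=4pt}
\title[Global disconnection for every weight]{Global disconnection for every weight in an indefinite superlinear Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine, to leading order, the least number of unbounded connected components of the set of positive solutions of $-u''=\lambda u+a(x)u^p$, $u(\pm1)=0$, $p>1$, among all bounded weights with $n$ positive intervals. Every such weight gives at least $2^{n-1}-11\cdot2^{3n/4}$ components, and the leading term is sharp. The solution set is disconnected whenever $n\ge4$, whereas for $n\le3$ some weights give a single unbounded component. A lower bound was previously known for generic smooth weights, and for arbitrary weights connectedness had not been excluded. The proof compares the two orders defined by the boundary slopes. It shows that each component carries a separable permutation and that the components can be removed one at a time as intervals of both orders.
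\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

How many connected components must the global bifurcation diagram of an indefinite superlinear problem have? The question comes from the computations of Fencl and L\'opez-G\'omez~\cite{FL}, and Sampedro~\cite{S} recently gave a lower bound for generic weights. We treat all weights.

Fix a real number $p>1$ and a weight $a\in L^\infty(-1,1)$. We consider the solutions $u\in W^{2,\infty}(-1,1)$ of
\begin{equation}\label{Eq1.1}
\begin{cases}
-u''=\lambda u+a(x)u^p&\text{in }(-1,1),\\
u(-1)=u(1)=0,
\end{cases}
\end{equation}
that are positive in $(-1,1)$. Our only hypothesis is the following.
\begin{description}[leftmargin=0pt,font=\normalfont]
\item[$(H)$] There are $n\ge2$ intervals $I_i^+=(\sigma_i,\tau_i)$, with $-1\le\sigma_1<\tau_1<\sigma_2<\dots<\sigma_n<\tau_n\le1$, such that $a>0$ a.e.\ on each $I_i^+$ and $a\le0$ a.e.\ elsewhere.
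\end{description}
Let $\Sp\subset\R\times\mathcal C^1([-1,1])$ be the set of positive solution pairs $(\lambda,u)$. Let $K(a)$ be the number of its components on which $\lambda$ is unbounded below. As in \cite{FLS,S}, a solution receives the \emph{label}
\[
J(u)=\{i:\norm u_{L^\infty(I_i^+)}>1\},
\]
which we also regard as a binary word of length $n$.

For continuous weights that are negative off the intervals $\overline{I_i^+}$ and vanish like powers on $\partial I_i^+$, all $2^n-1$ nonempty labels occur when $\lambda$ is very negative~\cite{FLS}. For these weights and integer $p$, our $K(a)$ is the number of noncompact components studied in~\cite{S}. It is shown there that $K(a)\ge2^{n-1}$ on a residual set of smooth weights, where $\Sp$ has no branching points. For the remaining weights, \cite[Th.~4.2]{S} bounds the sum of $K(a)$ and the total amount of branching. This allows $K(a)=1$ for every $n$, and it gives no nontrivial lower bound on $K(a)$ for the symmetric weights of \cite{FL}. Our main result shows that branching can remove only a vanishing fraction of the components.

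\begin{theorem}[Components for every weight]\label{Th1.1}
Under $(H)$,
\begin{equation}\label{Eq1.2}
K(a)\ge2^{n-1}-11\cdot2^{3n/4}
\end{equation}
and
\begin{equation}\label{Eq1.3}
K(a)\ge\frac{2^n+9}{4}-\frac58\bigl(2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}\bigr).
\end{equation}
In particular, $\Sp$ is disconnected whenever $n\ge4$.

Moreover, there are $\lambda_*<0$ and, for each nonempty $J$, a connected set $\Gamma_J\subset\Sp$ of solutions with label $J$ that projects onto $(-\infty,\lambda_*]$, with the following properties. No component of $\Sp$ contains more than $6\cdot2^{n/2}$ of the sets $\Gamma_J$, and at most $10\cdot2^{3n/4}$ components contain more than two of them.
\end{theorem}

The obstruction comes from the boundary slopes. By Cauchy uniqueness, the positive solutions at a fixed parameter carry two linear orders,
\[
u<_-v\iff u'(-1)<v'(-1),\qquad u<_+v\iff -u'(1)<-v'(1).
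\]
A finite set with two linear orders is \emph{separable} if it has at most one element, or if it is the disjoint union of two nonempty separable sets, each of which is an interval of both orders. Subsets of separable sets are separable. The next theorem does not use $(H)$.

\begin{theorem}[Order structure of components]\label{Th1.2}
Let $X$ be a finite set of positive solutions at $\lambda=c$. Partition $X$ into blocks according to the components of $\Sp\cap\{\lambda\ge c\}$.
\begin{enumerate}
\item The blocks can be numbered $B_1,B_2,\dots$ so that, whenever an element of $B_k$ lies between two elements of $B_j$ in either order, one has $k\le j$.
\item Every block is separable.
\end{enumerate}
\end{theorem}

To test these bounds we use a class of smooth weights. A \emph{model weight} is a function $b\in\mathcal C^2([-1,1])$ that satisfies $(H)$, is negative off the intervals $\overline{I_i^+}$, and has exactly one critical point $x_i$ in each $\overline{I_i^+}$, with $x_i\in I_i^+$ and $b''(x_i)<0$. The sine weights of \cite{FL} belong to this class. Let $K_n$ be the minimum of $K(a)$ over all weights satisfying $(H)$ with $n$ intervals.

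\begin{theorem}[Sharpness]\label{Th1.3}
\leavevmode
\begin{enumerate}
\item Every model weight satisfies $K(b)\le2^{n-1}$. Hence $K_n/2^{n-1}\to1$ as $n\to\infty$.
\item If $n$ is even and $b$ is an even model weight, then $K(b)\le2^{n-1}-2^{n/2-1}$.
\item $K_n=1$ if and only if $n\le3$. For $n=2,3$ the minimum is attained by even model weights.
\end{enumerate}
\end{theorem}

Thus an exponentially large error term in \eqref{Eq1.2} cannot be avoided. Theorem~\ref{Th1.1} also shows that the connected graphs proposed for realization in \cite[Sec.~7.2]{S} do not occur for $n\ge4$. The same section asks whether the nonsymmetric ends can be joined to the branches that bifurcate from symmetric solutions. For model weights, the solutions with very negative $\lambda$ form $2^n-1$ curves, one for each label, and the answer is negative for almost all of them.

\begin{theorem}[Even weights]\label{Th1.4}
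For an even model weight, at most $14\cdot2^{\lceil n/2\rceil}$ of these $2^n-1$ curves lie in components of $\Sp$ that contain an even solution.
\end{theorem}

The permutation relating two boundary orders was introduced by Fusco and Rocha~\cite{FR} and developed by Fiedler and Rocha~\cite{FiR} to describe attractors of scalar parabolic equations. We use it to separate the components of a bifurcation diagram. Separable permutations are studied in \cite{BBL}. They also describe how graphs of polynomials can cross at one point~\cite{Ghys}, a local relative of Theorem~\ref{Th1.2}(ii). Lemma~\ref{Lem3.2} is an explicit instance of the linear bound of Marcus and Tardos~\cite{MT} for matrices avoiding a pattern. The removal of blocks in Theorem~\ref{Th1.2}(i) resembles the pruning of a horseshoe~\cite{dCH}.

The multiplicity problem goes back to a conjecture of G\'omez-Re\~nasco and L\'opez-G\'omez~\cite{GRLG}, proved in \cite{FLS} by the degree method of \cite{FZ}. The cancellation of degree on compact components is used as in \cite{S}. We also need the relative positions of the solutions, so we continue all $2^n-1$ of them simultaneously, an idea familiar from the isotopy stability of finite sets of periodic orbits~\cite{Hall}. The model weights serve as the starting point of this continuation. Their analysis adapts the local uniqueness technique for spikes, as in \cite{Grossi}; see \cite{FT} for exact multiplicity with respect to a different parameter.

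Section~\ref{Sec2} proves Theorem~\ref{Th1.2}, and Section~\ref{Sec3} draws its combinatorial consequences. Sections~\ref{Sec4} and~\ref{Sec5} construct solutions in a prescribed order and prove Theorem~\ref{Th1.1}. Section~\ref{Sec6} contains the upper bounds, and Section~\ref{Sec7} collects examples and open questions.

\section{Two planar images of the solution set}\label{Sec2}

Shooting from either endpoint places the solution set in a plane. We compare the two images, first near a point and then along trees.

\subsection{Shooting coordinates}
Let $U(x;\lambda,s)$ solve
\[
-U''=\lambda U+a(x)(U^+)^p,\qquad U(-1)=0,\quad U'(-1)=s.
\]
The pairs $(\lambda,s)$ for which $U$ exists on $[-1,1]$ form an open set. On it, $U(1)$ and $U'(1)$ are $\mathcal C^1$ functions of $(\lambda,s)$, and we put $F(\lambda,s)=U(1;\lambda,s)$. By Cauchy uniqueness and continuous dependence, the maps
\[
\pi_-(\lambda,u)=(\lambda,u'(-1)),\qquad\pi_+(\lambda,u)=(\lambda,-u'(1))
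\]
embed $\Sp$ in $\R\times(0,\infty)$. Since positive solutions have nonzero boundary slopes, $\pi_-(\Sp)$ is relatively open in $F^{-1}(0)$.

\begin{lemma}\label{Lem2.1}
Let $z=(\lambda_0,u_0)\in\Sp$.
\begin{enumerate}
\item A neighborhood of $z$ in $\Sp$ is homeomorphic to a real analytic set in an open subset of $\R^3$, by a map that preserves $\lambda$.
\item There is a homeomorphism $\Theta$ between planar neighborhoods of $\pi_-(z)$ and $\pi_+(z)$ that preserves $\lambda$ and satisfies $\pi_+=\Theta\circ\pi_-$ near $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $[-1,0]$ write $U=(1+x)w$. The Cauchy problem becomes
\[
w(x)=s-\int_{-1}^x\frac{x-y}{1+x}\bigl[\lambda(1+y)w(y)+a(y)(1+y)^pw(y)^p\bigr]\,dy.
\]
The right-hand side is analytic in $(\lambda,s,w)$ as long as $w$ is a strictly positive element of $\mathcal C([-1,0])$, which holds for $u_0$. Its derivative in $w$ is a Volterra operator with bounded kernel. By the implicit function theorem, $(U(0),U'(0))$ is analytic in $(\lambda,s)$ near $\pi_-(z)$. The same applies to shooting from $x=1$. Matching the Cauchy data at $0$ gives two analytic equations for $\lambda$ and the two slopes, which proves (i).

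The function $\partial_sU$ is a nontrivial solution of the linearized equation, so $\partial_sU(1)$ and $\partial_sU'(1)$ do not both vanish. For a suitable $\theta\in\{0,1\}$, the map $\Theta(\lambda,s)=(\lambda,-U'(1)+\theta U(1))$ is therefore a local diffeomorphism at $\pi_-(z)$. Since $U(1)=0$ on solutions, this proves (ii).
\end{proof}

Semianalytic sets can be triangulated~\cite{Loj}, so they are locally arcwise connected. Hence the components of $\Sp$, and those of $\Sp\cap\{\lambda\ge c\}$, are relatively open and arcwise connected.

\subsection{Trees and their heights}
\begin{proof}[Proof of Theorem~\ref{Th1.2}]
For each block $B$, construct a finite topological tree $T_B\supset B$ in the corresponding component. Start from one element of $B$ and join each further element to the part already built by an arc stopped at its first contact. The trees are pairwise disjoint, and the leaves of $T_B$ belong to $B$. Put $h(B)=\max_{T_B}\lambda$ and number the blocks so that $h$ is nondecreasing.

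Suppose that $y\in B'\ne B$ lies between $x,z\in B$ in one of the orders, and work in the corresponding plane. Close the arc of $T_B$ from $x$ to $z$ by the semicircle in $\{\lambda\le c\}$ with these endpoints. We obtain a Jordan curve in $\{\lambda\le h(B)\}$. Its interior contains the open half-disc bounded by the semicircle, and hence contains $y$. The tree $T_{B'}$ misses the curve, so it lies in the interior as well. Thus $h(B')<h(B)$, which proves (i).

For (ii), fix $B$ and a point $z_0\in T_B$ at height $h(B)$. In each plane, add to $\pi_\pm(T_B)$ the horizontal segments from the points of $B$ to the line $\lambda=c-1$, and the horizontal segment from $z_0$ to the line $\lambda=h(B)+1$. This gives two embeddings of the same abstract tree in a tall rectangle, each meeting the boundary exactly at its leaves. The leaves on the left side represent $B$, in the order $<_-$ for one embedding and $<_+$ for the other. We take the leaf on the right side as the root.

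At an interior vertex $z$, the two cyclic orders of the incident branches are equal or opposite. Indeed, the local homeomorphism $\Theta$ of Lemma~\ref{Lem2.1} preserves or reverses cyclic order, and it matches the branches contained in $T_B$. It sends an added segment to an arc entering $\{\lambda<c\}$ or $\{\lambda>h(B)\}$. That half-plane contains no other branch at $z$, so this arc has the same cyclic position as the horizontal segment in the second plane.

Let $B_z$ be the set of leaves that $z$ separates from the root. In a planar tree with its leaves on the boundary, $B_z$ is an interval. The branches at $z$ pointing away from the root divide it into consecutive subintervals, arranged according to the cyclic order at $z$. These subintervals therefore appear in the same order, or in opposite orders, for $<_-$ and $<_+$. If each of them is separable, so is $B_z$. Induction from the leaves to the root shows that $B$ is separable.
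\end{proof}

\section{Counting components}\label{Sec3}

In this section $X$ is a finite set with two linear orders, partitioned into blocks $B_1,B_2,\dots$ that satisfy (i) and (ii) of Theorem~\ref{Th1.2}. We first bound how far the blocks can spread along one order, and then how large they can be.

\subsection{Rows and columns}
Cut $X$ into consecutive intervals of $<_-$, called \emph{rows}, and into consecutive intervals of $<_+$, called \emph{columns}. Empty rows and columns are allowed. The next lemma applies equally to columns.

\begin{lemma}\label{Lem3.1}
Suppose there are $R\ge2$ rows, and let $r(B)$ be the number of rows met by $B$. Then
\[
\sum_B(r(B)-2)^+\le R-2.
\]
There are at most $2R$ pairs of rows $\{\alpha,\alpha'\}$ such that some block meets these two rows and no other.
\end{lemma}
\begin{proof}
For a nonempty row $\alpha$, let $\ell(\alpha)$ be the largest index of a block meeting it. If $B_j$ meets $\alpha$ and also rows on both sides of $\alpha$, then $j=\ell(\alpha)$ by property (i). Thus each row is an interior row of at most one block, and the first and last rows are interior to none. This gives the inequality.

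If $B_j$ meets only $\alpha$ and $\alpha'$, then $\ell<j$ on all nonempty rows between them, while $\ell(\alpha),\ell(\alpha')\ge j$. Suppose $\ell(\alpha)\le\ell(\alpha')$. Then $\alpha'$ is the nearest row, on its side of $\alpha$, where $\ell\ge\ell(\alpha)$. So the pair is determined by $\alpha$ and a choice of side.
\end{proof}

\begin{lemma}\label{Lem3.2}
Let a separable set $B$ be cut into $r\ge2$ rows and $r'\ge2$ columns, so that each cell of the resulting array contains at most one element. Then $|B|\le\frac52(r+r')-6$.
\end{lemma}
\begin{proof}
We prove the same bound for the number $f$ of cells that are occupied or are corners of the array, by induction on $r+r'$. If $r=2$ or $r'=2$, then $f\le rr'$ suffices. Let $r,r'\ge3$. Delete the elements lying in corner cells, which changes neither $f$ nor separability.

If the first or last row or column is now empty, remove it. This decreases $f$ by at most $2$, and the induction hypothesis applies.

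Otherwise, split $B$ into separable common intervals $B'$ and $B''$. After reversing the order of the columns if necessary, $B'$ precedes $B''$ in both orders. Let $i$ and $j$ be the last row and the last column met by $B'$. The set $B'$ meets the first row and the first column outside the corner, so $i,j\ge2$. Likewise $B''$ meets the last row and the last column outside the corner, so $i\le r-1$ and $j\le r'-1$. The two sets lie in the smaller arrays $[1,i]\times[1,j]$ and $[i,r]\times[j,r']$. These share the corner $(i,j)$ and contain two of the four original corners. Hence
\[
f\le\Bigl[\tfrac52(i+j)-6\Bigr]+\Bigl[\tfrac52(r+r'+2-i-j)-6\Bigr]-1+2=\tfrac52(r+r')-6.\qedhere
\]
\end{proof}

\subsection{Binary words}
The two lemmas alone give a bound of size $2^{n-2}$. To reach $2^{n-1}$ we use that a single numbering of the blocks works for both orders.

\begin{proposition}\label{Prop3.3}
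Let $X$ be the set of nonzero binary words of length $n\ge2$. Assume that the words with any given prefix form an interval of $<_-$, and that the words with any given suffix form an interval of $<_+$. Then no block has more than $6\cdot2^{n/2}$ elements, and at most $10\cdot2^{3n/4}$ blocks have more than two. The number $K$ of blocks satisfies the inequalities \eqref{Eq1.2} and \eqref{Eq1.3}.
\end{proposition}
\begin{proof}
Take as rows the $R=2^{\lfloor n/2\rfloor}$ prefixes of length $\lfloor n/2\rfloor$, and as columns the $R'=2^{\lceil n/2\rceil}$ complementary suffixes. Then $R+R'\le\frac3{\sqrt2}2^{n/2}$, and Lemma~\ref{Lem3.2} gives the first assertion. It also shows, after adding an empty row or column if needed, that a block meeting $r$ rows and $r'$ columns satisfies $|B|\le4+\frac52(r-2)^++\frac52(r'-2)^+$. By Lemma~\ref{Lem3.1},
\begin{equation}\label{Eq3.1}
\sum_B(|B|-4)^+\le\tfrac52(R+R'-4).
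\end{equation}
Therefore $2^n-1\le4K+\frac52(R+R'-4)$, which is \eqref{Eq1.3}.

Let $N_3$ be the number of blocks with at least three elements. The bound on $N_3$ is trivial for $n\le3$, so let $n\ge4$. Write each word as $w_1w_2w_3w_4$, where $w_i$ has a fixed length $n_i\ge1$, and put $m_i=2^{n_i}$. By Lemma~\ref{Lem3.1}, at most $m_1m_2m_3$ blocks have three or more different prefixes $w_1w_2w_3$. At most $m_2m_3m_4$ blocks have three or more different suffixes $w_2w_3w_4$.

Consider any other block $B$ with $|B|\ge3$. It has at most two such prefixes and two such suffixes, and a word is determined by its prefix and suffix. So $B$ fills at least three cells of a $2\times2$ array. Words in the same line of this array have the same middle part $w_2w_3$. Consequently
\begin{equation}\label{Eq3.2}
B\subset\{w_1,w_1'\}\times\{w_2w_3\}\times\{w_4,w_4'\},\qquad w_1\ne w_1',\quad w_4\ne w_4',
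\end{equation}
and all of $w_1,w_1',w_4,w_4'$ occur in $B$. By the second part of Lemma~\ref{Lem3.1}, there are at most $2m_1$ possibilities for $\{w_1,w_1'\}$ and at most $2m_4$ for $\{w_4,w_4'\}$.

Fix both pairs, with the interval $w_1$ preceding the interval $w_1'$ in $<_-$. List the corresponding blocks by increasing index. Let $B$ and $\widetilde B$ be two of them, and suppose that the interval $w_1w_2$ of $B$ precedes the interval $w_1\widetilde w_2$ of $\widetilde B$. Then $\widetilde B$ has an element between two elements of $B$, so it comes earlier in the list. Thus $w_2$ varies monotonically along the list and changes at most $m_2-1$ times. The same argument with $<_+$ shows that $w_3$ changes at most $m_3-1$ times. Two different blocks cannot have the same $w_2w_3$, since each fills three of the four places in \eqref{Eq3.2}. The list therefore has fewer than $m_2+m_3$ entries, and
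\[
N_3\le m_1m_2m_3+m_2m_3m_4+4m_1m_4(m_2+m_3)
=2^n\Bigl(\frac1{m_1}+\frac4{m_2}+\frac4{m_3}+\frac1{m_4}\Bigr).
\]
Choose $n_i\in\{q,q+1\}$ with $q=\lfloor n/4\rfloor$, giving the larger value first to $n_2$, then to $n_3$, then to $n_1$. For $n-4q=0,1,2,3$, the last bracket equals $2^{-q}$ times $10$, $8$, $6$, $11/2$, respectively. In each case it is at most $10\cdot2^{-n/4}$. Hence $N_3\le10\cdot2^{3n/4}$.

Finally, \eqref{Eq3.1} gives $2^n-1\le2K+2N_3+\frac52(R+R'-4)$, so that
\[
K\ge2^{n-1}-10\cdot2^{3n/4}-3\cdot2^{n/2}.
\]
This implies \eqref{Eq1.2} for $n\ge7$. For smaller $n$ the right-hand side of \eqref{Eq1.2} is negative.
\end{proof}

\section{Interval labels and model weights}\label{Sec4}

We now look for solutions ordered as in Proposition~\ref{Prop3.3}. This section shows that labels are stable for every weight, and it computes the two orders for model weights.

Put $y_0=-1$, $y_n=1$ and $y_i=(\tau_i+\sigma_{i+1})/2$ for $0<i<n$. Let $D_i=[y_{i-1},y_i]$, and choose $d>0$ with $\sigma_{i+1}-\tau_i\ge8d$ for $0<i<n$. We write
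\[
\kappa=\sqrt{\max\{-\lambda,0\}},\qquad\eta=e^{-d\kappa}.
\]
The constants and thresholds below are uniform when the weight runs through a line segment of weights with the same intervals $I_i^+$. For model weights we also require the same points $x_i$.

\subsection{Separation of labels}
\begin{lemma}\label{Lem4.1}
Assume $(H)$, and let $u\ge0$, $u\not\equiv0$, solve the differential equation on $\overline{I_i^+}$. Then $\lambda\le\pi^2/(\tau_i-\sigma_i)^2$. For every $\delta>0$ one has $u\le C_\delta e^{\delta\kappa}$ on $\overline{I_i^+}$, where $C_\delta$ depends only on $\delta$, $p$ and the restriction of $a$ to $I_i^+$.
\end{lemma}
\begin{proof}
The bound on $\lambda$ follows by testing with the first Dirichlet eigenfunction of $I_i^+$. Let $M=u(\xi)$ be the maximum of $u$ on $\overline{I_i^+}$, and let $0<l\le(\tau_i-\sigma_i)/2$. By symmetry we may assume $Q=[\xi,\xi+l]\subset\overline{I_i^+}$. On $Q$ we have $-u''+\kappa^2u\ge au^p\ge0$, so the maximum principle gives
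\[
u(x)\ge Me^{-\kappa l}(\xi+l-x)/l.
\]
Testing with $\varphi=\sin(\pi(x-\xi)/l)$ yields
\[
\gamma_lM^pe^{-p\kappa l}\le\int_Qau^p\varphi\,dx\le(\kappa^2+\pi^2/l^2)\,lM.
\]
Here $\gamma_l>0$ can be chosen independently of $\xi$, by continuity and compactness. It remains to take $l$ with $pl/(p-1)<\delta$.
\end{proof}

A \emph{partial solution} is a nonnegative solution of the differential equation on an interval $[y_j,y_k]$, $j<k$, whose boundary values belong to $[0,\eta]$ and vanish at $\pm1$. Its label is the word of length $k-j$ recording on which intervals $I_i^+\subset[y_j,y_k]$ it exceeds $1$.

\begin{lemma}\label{Lem4.2}
Assume $(H)$. For large $\kappa$, every partial solution on $[y_j,y_k]$ has the following properties.
\begin{enumerate}
\item $\norm u_\infty\le C_\delta e^{\delta\kappa}$ for every $\delta>0$. At distance $\varrho>0$ from $\bigcup_iI_i^+$ one has $u\le\eta+2\norm u_\infty e^{-\varrho\kappa}$. Also $u(y_i)\le\eta$ for $j\le i\le k$.
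\item For $j<i\le k$, either $u\le\eta$ on $D_i$, or $\norm u_{L^\infty(I_i^+)}\ge(\kappa^2/\norm a_\infty)^{1/(p-1)}>1$.
\item If $u=\eta$ at an endpoint, its outward derivative there is positive.
\end{enumerate}
\end{lemma}
\begin{proof}
On an interval $(\alpha,\beta)$ where $a\le0$ we have $u''\ge\kappa^2u$. There $u$ is convex and satisfies
\[
u(x)\le u(\alpha)e^{-\kappa(x-\alpha)}+u(\beta)e^{-\kappa(\beta-x)}.
\]
Together with Lemma~\ref{Lem4.1}, this gives the first two claims of (i), and $u(y_i)\le2C_de^{-3d\kappa}\le\eta$ for $j<i<k$.

If $u^{p-1}\le\kappa^2/\norm a_\infty$ on $D_i$, then $u$ is convex on $D_i$ and so is at most $\eta$. Otherwise its maximum on $D_i$ exceeds that level and is attained in $\overline{I_i^+}$. This proves (ii).

Finally, $u(y_k)=\eta$ and $u'(y_k)\le0$ would give $u(\tau_k)\ge\eta\cosh(4d\kappa)$, contrary to (i). The left endpoint is treated in the same way.
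\end{proof}

For large $\kappa$, the label of a positive solution of \eqref{Eq1.1} is therefore locally constant. It is nonempty, since otherwise $u$ would be convex. Combining this with (i) and the equation, we see that the positive solutions form a compact set when $\kappa$ ranges over a compact set of large values.

\subsection{Nondegeneracy for model weights}
One statement will provide uniqueness, nondegeneracy and the signs needed to order the solutions.

\begin{proposition}\label{Prop4.3}
Let $b$ be a model weight and let $\kappa$ be large. Let $\phi\not\equiv0$ be either the difference of two partial solutions on $[y_j,y_k]$ with the same label, or a solution of the equation linearized at a partial solution on that interval. If $\phi\phi'\ge0$ at $y_j$, then $\phi\phi'>0$ at $y_k$.
\end{proposition}
\begin{proof}
Suppose that this fails along a sequence with $\eps=1/\kappa\to0$. We pass to subsequences freely and keep $j$, $k$ and the label fixed. If the weight varies in a segment, we assume that it converges and denote its limit also by $b$. We write $\gamma$ and $C$ for positive constants and $\Ng$ for quantities of size $O(e^{-\gamma/\eps})$.

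For a partial solution $u$, the function $v=\eps^{2/(p-1)}u$ satisfies
\[
\eps^2v''=v-bv^p,\qquad
\Ham:=\frac{\eps^2v'^2-v^2}2+\frac{bv^{p+1}}{p+1},\qquad\Ham'=\frac{b'v^{p+1}}{p+1}.
\]
By Lemma~\ref{Lem4.2}, $v=\Ng$ on the intervals $D_i$ with letter $0$, and at any fixed positive distance from $\bigcup_iI_i^+$.

Fix an index $i$ with letter $1$. Let $E=[e_-,e_+]$ consist of the points of $[-1,1]$ within distance $d'$ of $I_i^+$. We take $d'\in(0,d)$ so small that $(x_i-x)b'(x)\ge\gamma(x-x_i)^2$ on $E$. Then $v(e_\pm)=\Ng$, so the negative parts of $\Ham(e_\pm)$ are $\Ng$.

We use the following observation twice. Let $Q\subset E$ be a compact interval on which $m=\max_Qv=v(\zeta)$ exceeds twice the values at both ends. Since $v''(\zeta)\le0$, we have $m\ge\gamma$. Since $\eps^2v''\ge-Cm^p$ on $Q$, we have $v\ge m/2$ for $|x-\zeta|\le\gamma\eps m^{(1-p)/2}$, and this interval lies in $Q$. Hence
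\begin{equation}\label{Eq4.1}
\int|b'|v^{p+1}\,dx\ge\gamma\eps^2m^2\quad\text{over each of the two parts of }Q\setminus\{\zeta\}.
\end{equation}

\emph{Step 1. Position of the maximum.} Let $m=v(\xi)=\max_Ev$. By reflection we may assume $\xi\le x_i$. By \eqref{Eq4.1}, $\Ham(\xi)\ge\gamma\eps^2m^2$, and $\Ham$ is nondecreasing on $[\xi,x_i]$. A critical point with $\Ham>0$ has $bv^{p-1}>1$ and is a strict local maximum. Therefore $v'<0$ on $(\xi,x_i]$. On this interval $b\ge b(\xi)$, and so
\[
\tfrac12\eps^2v'^2\ge\int_v^m\bigl(b(\xi)t^p-t\bigr)\,dt.
\]
In terms of $z=v/m$ this reads
\[
\eps^2z'^2\ge\frac{2\Ham(\xi)}{m^2}(1-z^{p+1})+z^2(1-z^{p-1})\ge\gamma(1-z)(\eps^2+z^2).
\]
Integration gives $|x_i-\xi|\le C\eps\log(1/\eps)$. In particular $\xi\to x_i$.

\emph{Step 2. The profile.} If $m\to\infty$, then $v(\xi+\eps m^{(1-p)/2}y)/m$ converges to a nonnegative solution of $W''=-b(x_i)W^p$ on $\R$ with $W(0)=1$. This is impossible by concavity, so $m$ is bounded. Then $v(\xi+\eps y)$ converges locally to an even solution $W\ge0$ of
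\[
W''=W-b(x_i)W^p,\qquad W(0)>0,
\]
with nonnegative energy. Solutions with positive energy reach zero with nonzero slope, so $W$ is the even homoclinic solution.

Suppose $v$ has a local minimum at an interior point $\zeta$ of $E$, say $\zeta\ge x_i$. Then $bv^{p-1}\le1$ at $\zeta$, and
\[
-\gamma v(\zeta)^2\ge\Ham(\zeta)=\Ham(e_+)+\frac1{p+1}\int_\zeta^{e_+}|b'|v^{p+1}\,dx.
\]
Both $v(\zeta)$ and the integral are therefore $\Ng$. By \eqref{Eq4.1}, $v=\Ng$ on all of $[\zeta,e_+]$. If $\zeta\le x_i$, we obtain in the same way that $v=\Ng$ on $[e_-,\zeta]$. Thus $v$ decreases on each side of $\xi$ until it is $\Ng$, and then remains $\Ng$. For a large fixed $L$ we consequently have $p|b|v^{p-1}\le3/4$ on $E\cap\{|x-\xi|\ge L\eps\}$. Comparison gives
\begin{equation}\label{Eq4.2}
v(x)\le Ce^{-|x-\xi|/(2\eps)}+\Ng\qquad\text{on }E.
\end{equation}

By \eqref{Eq4.2} and the equation, $v'(e_\pm)=\Ng$. Hence $\Ham(e_\pm)=\Ng$ and $\int_Eb'v^{p+1}\,dx=\Ng$. Write $b'(x)=(x-x_i)g(x)$ and $t=(\xi-x_i)/\eps$. Then
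\[
\int(y+t)\,g(\xi+\eps y)\,v(\xi+\eps y)^{p+1}\,dy=\Ng.
\]
The part containing $y$ tends to $0$ because $W$ is even. The coefficient of $t$ tends to $b''(x_i)\int W^{p+1}\ne0$. So $t\to0$, and $v(x_i+\eps y)\to W(y)$.

\emph{Step 3. The linear equation.} Let $v_1,v_2$ be the two rescaled partial solutions, with $v_1=v_2$ in the linearized case. Put $q_\nu=\int_0^1(\theta v_1+(1-\theta)v_2)^\nu\,d\theta$ and normalize $\norm\phi_\infty=1$. Then
\[
\eps^2\phi''=(1-pbq_{p-1})\phi,\qquad\phi\phi'(y_j)\ge0\ge\phi\phi'(y_k).
\]
The coefficient is at least $1/4$ outside $O(\eps)$-neighborhoods of the points $x_i$ with letter $1$. If there are no such points, $\phi\phi'$ is strictly increasing, a contradiction. Otherwise, comparison and the signs at the endpoints give
\[
|\phi(x)|\le C\sum_ie^{-|x-x_i|/(2\eps)},
\]
the sum being over these points. For one of them, $\phi(x_i+\eps y)$ therefore converges to a nonzero bounded solution of $\psi''=(1-pb(x_i)W^{p-1})\psi$. Every such solution has the form $\beta W'$, with $\beta\ne0$.

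Subtracting the identities for $\Ham'$, or linearizing them when $v_1=v_2$, we obtain
\[
\Bigl[\tfrac12\eps^2(v_1'+v_2')\phi'-\tfrac12(v_1+v_2)\phi+bq_p\phi\Bigr]'=b'q_p\phi.
\]
The bracket is $\Ng$ at $e_\pm$, since $|\phi'|\le C/\eps$. By Step 2 and dominated convergence,
\[
0=\lim\eps^{-2}\int_Eb'q_p\phi\,dx=\beta b''(x_i)\int_\R yW^pW'\,dy=-\frac{\beta b''(x_i)}{p+1}\int_\R W^{p+1}\,dy.
\]
This contradicts $\beta\ne0$.
\end{proof}

\subsection{The two orders}
For a word $\alpha$, let $|\alpha|$ denote the number of its letters equal to $1$.

\begin{proposition}\label{Prop4.4}
Let $b$ be a model weight and let $\kappa$ be large. For every nonempty label $J$, problem \eqref{Eq1.1} has exactly one positive solution $u_J$ with that label. Moreover:
\begin{enumerate}
\item $\partial_sF(\lambda,u_J'(-1))$ is nonzero and has sign $(-1)^{|J|}$.
\item If $J$ begins with $\alpha0$ and $J'$ begins with $\alpha1$, then $u_J<_-u_{J'}$ when $|\alpha|$ is even and $u_{J'}<_-u_J$ when $|\alpha|$ is odd. The same rule determines $<_+$, with the words read from right to left.
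\end{enumerate}
\end{proposition}
\begin{proof}
We show that there is exactly one partial solution for each interval $[y_j,y_k]$, each word and each admissible pair of boundary values. Uniqueness follows from Proposition~\ref{Prop4.3}. Uniqueness and compactness then give continuous dependence on the boundary values.

Consider first a single interval $D_i$ with zero boundary values. The letter $0$ is realized by $u=0$, which has Morse index $0$. The letter $1$ is realized by a multiple of a positive minimizer of $\int(w'^2+\kappa^2w^2)$ in $H_0^1(D_i)$ under the constraint $\int b|w|^{p+1}=1$. This solution has Morse index $1$: there is a single constraint, and the solution itself is a negative direction.

The set of admissible boundary values for which a given letter is realized is closed by Lemma~\ref{Lem4.2}. It is relatively open by Proposition~\ref{Prop4.3} and the implicit function theorem. Here we use the equation with $(u^+)^p$, whose solutions with nonnegative boundary values are nonnegative. Hence all admissible values are realized.

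For several intervals, join these solutions with unknown values in $[0,\eta]$ at the interior points $y_i$. The jump $u'(y_i^-)-u'(y_i^+)$ is nonpositive when $u(y_i)=0$. It is positive when $u(y_i)=\eta$, by Lemma~\ref{Lem4.2}(iii). The Poincar\'e--Miranda theorem gives values for which all jumps vanish. This proves existence.

Next let $\phi$ solve the linearized equation on $D_i$, with $(\phi,\phi')(y_{i-1})$ in the closed first quadrant and different from $(0,0)$. By Proposition~\ref{Prop4.3}, $\phi\phi'>0$ at $y_i$. The boundary values of $u$ and the initial data of $\phi$ vary in connected sets, so the sign of $\phi(y_i)$ depends only on the letter. For zero boundary values and $\phi(y_{i-1})=0$, Sturm's theorem identifies the number of interior zeros of $\phi$ with the Morse index. The sign is thus positive for the letter $0$ and negative for the letter $1$. By induction, at a partial solution on $[-1,y_k]$ with label $\alpha$,
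\begin{equation}\label{Eq4.3}
(-1)^{|\alpha|}\,\partial_sU(y_k)>0.
\end{equation}
The case $k=n$ is (i).

For (ii), let $\alpha$ have length $k$ and put $\phi=u_{J'}-u_J$. If $k\ge1$, then $\phi\phi'>0$ at $y_k$ by Proposition~\ref{Prop4.3}. If $k=0$, then $\phi=0\ne\phi'$ there. Wherever $\phi<0$ in $D_{k+1}$, both solutions are at most $\eta$, so $\phi''<0$. If $\phi'(y_k)<0$, then $\phi$ would remain negative throughout $D_{k+1}$, which contradicts the labels. Hence $\phi'(y_k)>0$. This settles the case $k=0$, and for $k\ge1$ it gives $u_{J'}(y_k)>u_J(y_k)$.

The partial solutions on $[-1,y_k]$ with label $\alpha$ depend continuously on their value at $y_k$, so their initial slopes fill an interval. By \eqref{Eq4.3}, $(-1)^{|\alpha|}U(y_k)$ increases with $s$ on this interval. This proves the rule for $<_-$, and reflection gives the rule for $<_+$.
\end{proof}

The order in (ii) is that of the reflected binary Gray code. It compares two words at their first differing letter, with a sign that depends only on their common prefix. Thus the two orders satisfy the hypothesis of Proposition~\ref{Prop3.3}.

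\section{Degree and ordered continua}\label{Sec5}

A general weight may have many solutions with the same label, and choosing one for each label separately gives no control of the orders. We therefore apply the degree to whole families. An \emph{ordered family} is a family $(u_J)_{J\ne\varnothing}$ of positive solutions, for the same weight and parameter, that satisfies $J(u_J)=J$ and the rules of Proposition~\ref{Prop4.4}(ii).

We use the homotopy invariance of the Brouwer degree in the following form. Let $\mathbf F$ be a continuous map from a relatively open subset of $[t_0,t_1]\times\R^N$ to $\R^N$. Let $Z$ be a compact and relatively open subset of its zero set. Then the degree of $\mathbf F(t,\cdot)$ on a small neighborhood of the slice $Z_t$ does not depend on $t$.

\begin{proposition}\label{Prop5.1}
Under $(H)$, there are $\lambda_*<0$ and an arcwise connected set $\mathcal C$ of ordered families whose parameters fill $(-\infty,\lambda_*]$.
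\end{proposition}
\begin{proof}
Choose a model weight $b$ with the same intervals as $a$, and put $a_t=(1-t)a+tb$ for $t\in[0,1]$. Take $\lambda_*$ so that Lemma~\ref{Lem4.2} holds for all $a_t$ and all $\lambda\le\lambda_*$, and Proposition~\ref{Prop4.4} holds for $b$ at $\lambda_*$. Represent a family by its $N=2^n-1$ initial slopes, and consider
\[
\mathbf F\bigl(t,\lambda,(s_J)_J\bigr)=\bigl(F_t(\lambda,s_J)\bigr)_J\in\R^N,
\]
where $F_t$ is the shooting function of $a_t$.

Over a compact set of pairs $(t,\lambda)$ with $\lambda\le\lambda_*$, the families of positive solutions with $J(u_J)=J$ form a compact and relatively open set of zeros of $\mathbf F$. Two members of such a family have different labels, so they have different slopes at both endpoints. The two orders are therefore locally constant. It follows that the ordered families also form a compact and relatively open set of zeros.

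At $(t,\lambda)=(1,\lambda_*)$ there is exactly one ordered family, and the Jacobian of $\mathbf F$ with respect to the slopes is nonzero there. Homotopy in $t$ shows that the ordered families for $a$ at $\lambda_*$ have degree $\pm1$.

Let $\mathcal Z$ be the set of ordered families for $a$ with $\lambda\le\lambda_*$. By Lemma~\ref{Lem2.1}(i), $\mathcal Z$ is locally homeomorphic to a semianalytic set, namely a fiber product over $\lambda$ of analytic sets. Its components are thus open, closed and arcwise connected. Finitely many of them meet the compact slice $\lambda=\lambda_*$. By additivity, one of these, $\mathcal C$, has nonzero degree at $\lambda_*$. Homotopy in $\lambda$ shows that every slice of $\mathcal C$ with $\lambda\le\lambda_*$ has nonzero degree, and so is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1.1}]
Let $\Gamma_J\subset\Sp$ be the set of the $J$th members of the families in $\mathcal C$. It is connected and projects onto $(-\infty,\lambda_*]$. Write $J\sim J'$ if $\Gamma_J$ and $\Gamma_{J'}$ lie in the same component of $\Sp$. The number of equivalence classes is at most $K(a)$.

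Fix a family in $\mathcal C$ at the parameter $\lambda_*$. Whenever $J\sim J'$, join its $J$th and $J'$th members by an arc in $\Sp$. Choose $c<\lambda_*$ smaller than every parameter value on these finitely many arcs. Follow a path in $\mathcal C$ from the fixed family until it first reaches $\lambda=c$. Two members of the resulting ordered family lie in the same component of $\Sp\cap\{\lambda\ge c\}$ exactly when their labels are equivalent. Theorem~\ref{Th1.2} therefore applies to the equivalence classes, and Proposition~\ref{Prop3.3} gives all the stated bounds. For $n\ge4$ the right-hand side of \eqref{Eq1.3} is at least $5/4$, so $K(a)\ge2$.
\end{proof}

\section{Sharpness and even weights}\label{Sec6}

For model weights, every solution at a very negative parameter is known. A parity argument then bounds the number of components from above.

\subsection{Classes of labels}
Put $\mathfrak o=(\pi^2/4,0)$. By the Crandall--Rabinowitz theorem~\cite{CR}, the positive solutions near $\mathfrak o$ form a single arc issuing from it. The component containing this arc is the \emph{principal} one.

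\begin{lemma}\label{Lem6.1}
For a model weight and $c<0$, the set $(\Sp\cap\{\lambda\ge c\})\cup\{\mathfrak o\}$ is compact. This compactness holds jointly in the weight along a segment of model weights with the same $I_i^+$ and $x_i$.
\end{lemma}
\begin{proof}
Lemma~\ref{Lem4.1} bounds $\lambda$, and bounds $u$ on the intervals $\overline{I_i^+}$. Suppose that $M=u(\xi)=\norm u_\infty$ tends to infinity along a sequence. Then eventually $b(\xi)<0$ and $|b(\xi)|M^{p-1}\le\lambda$, so $\xi$ approaches an endpoint of some $I_i^+$. Between $\xi$ and that endpoint $u''\ge-|\lambda|M$. Hence $u\ge M/2$ at the endpoint, a contradiction. The solutions are therefore bounded in $W^{2,\infty}$. A nonzero limit of positive solutions is positive. If the limit is zero, $u/\norm u_\infty$ converges along a subsequence to a nonnegative Dirichlet eigenfunction, and $\lambda\to\pi^2/4$.
\end{proof}

Fix $c$ so that Proposition~\ref{Prop4.4} holds for all $\lambda\le c$. Then $\Sp\cap\{\lambda\le c\}$ consists of $2^n-1$ disjoint graphs over $(-\infty,c]$. Group their labels into \emph{classes} according to the components of $\Sp$. These classes are the blocks of Theorem~\ref{Th1.2} at the level $c$, and their number is $K(b)$.

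A nonprincipal component of $\Sp\cap\{\lambda\ge c\}$ is compact by Lemma~\ref{Lem6.1}, and its image under $\pi_-$ is relatively open in $F^{-1}(0)\cap\{\lambda\ge c\}$. Its slices are empty for large $\lambda$, so its degree at $c$ is zero. Since $\sum_{J\ne\varnothing}(-1)^{|J|}=-1$, Proposition~\ref{Prop4.4}(i) gives
\begin{equation}\label{Eq6.1}
\sum_{J\in B}(-1)^{|J|}=
\begin{cases}-1&\text{for the principal class }B,\\ \phantom{-}0&\text{for every other class }B.\end{cases}
\end{equation}

If $b$ is even, the reflection $u(x)\mapsto u(-x)$ maps $\Sp$ to itself and reverses the labels. Call a word \emph{symmetric} if it equals its reversal. A component containing an even solution is invariant under reflection, and so is its class. This applies to the principal class and to every class containing a symmetric word. In an invariant class, the number of symmetric words has the same parity as the size of the class.

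\begin{proof}[Proof of Theorem~\ref{Th1.3}\textup{(i)} and \textup{(ii)}]
By \eqref{Eq6.1}, the principal class is nonempty and every other class has at least two elements. Hence $2^n-1\ge2K(b)-1$. Together with \eqref{Eq1.2}, this proves (i).

Now let $n$ and $b$ be even. There are $2^{n/2}-1$ nonzero symmetric words, and each has an even number of letters $1$. Let a class $B$ contain $m$ of them. We claim that $|B|\ge m+2$. For a nonprincipal class this is clear if $m=0$. Otherwise $m$ is even, and \eqref{Eq6.1} gives $|B|\ge2m\ge m+2$. For the principal class $m$ is odd, and \eqref{Eq6.1} gives $|B|\ge2m+1\ge m+2$. Summing over the classes, we obtain $2^n-1\ge2K(b)+2^{n/2}-1$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1.4}]
Take as rows and columns the prefixes and suffixes of length $\lceil n/2\rceil$, and put $R=2^{\lceil n/2\rceil}$. An invariant class meets the same number $r$ of rows and of columns. A word is determined by its row and the row of its reversal. If its class is invariant and has $r\le2$, these two rows either coincide or form one of the at most $2R$ pairs in Lemma~\ref{Lem3.1}. There are at most $R+4R$ such words. An invariant class with $r\ge3$ has at most $5r-6\le9(r-2)$ elements by Lemma~\ref{Lem3.2}. By Lemma~\ref{Lem3.1}, these classes contain at most $9R$ words in total.
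\end{proof}

\subsection{A single unbounded component for three intervals}
We first confine the principal class to a chosen set of intervals. We then interpolate between two such choices.

\begin{lemma}\label{Lem6.2}
Let $b$ be a model weight, and let $P$ be a nonempty proper subset of $\{1,\dots,n\}$. Let $b_\delta$ be model weights with the same positive intervals, which equal $b$ on $I_i^+$ for $i\in P$ and satisfy $|b_\delta|\le\delta$ elsewhere. For small $\delta$, every label in the principal class of $b_\delta$ is a subset of $P$.
\end{lemma}
\begin{proof}
Let $\theta(u)$ be the maximum of $u$ on the intervals $\overline{I_i^+}$ with $i\notin P$. By Lemma~\ref{Lem4.1}, $u\le C_1e^{d\kappa}$ on the intervals indexed by $P$, with $C_1$ independent of $\delta$.

For $\lambda\ge-1$, the parameter is bounded and $u$ is bounded in $\mathcal C^1$ on those intervals. Outside them the equation is an $O(\delta)$ perturbation of $-u''=\lambda u$. Continuous dependence for the Cauchy problem gives $\theta(u)\le C_2$ for all small $\delta$.

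Fix $\rho>\max\{2C_1,C_2\}$ and require $\delta\rho^{p-1}\le3/4$. If $\lambda\le-1$ and $\theta(u)\le\rho$, then $u''\ge\kappa^2u/4$ outside the intervals indexed by $P$. Hence $\theta(u)\le2C_1e^{d\kappa}e^{-4d\kappa}<\rho$. Thus no positive solution has $\theta(u)=\rho$, and $\theta<\rho$ on the principal component. By Lemma~\ref{Lem4.2}(ii), $\theta$ is unbounded on any curve whose label is not contained in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1.3}\textup{(iii)}]
Theorem~\ref{Th1.1} gives $K_n\ge1$ for all $n$ and $K_n\ge2$ for $n\ge4$. Part (ii) gives $K_2=1$. Let $n=3$. Apply Lemma~\ref{Lem6.2} to an even model weight with $P=\{2\}$ and with $P=\{1,3\}$. On the other intervals use a small multiple of that weight, and on the remaining set use a small negative even extension. We obtain even model weights $b^0$ and $b^1$ with the same $I_i^+$ and $x_i$.

Every $b^t=(1-t)b^0+tb^1$, $t\in[0,1]$, is an even model weight, and one level $c$ serves for all of them. The principal class $B^t$ is invariant and has odd size. It therefore contains an odd number of the symmetric words $010$, $101$, $111$. In particular, $010\in B^0$ and $101\in B^1$.

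For each $J$, the set $\{t:J\in B^t\}$ is closed. Indeed, by Lemma~\ref{Lem6.1}, a sequence of continua joining $\mathfrak o$ to $(c,u_J)$ has a subsequence converging in the Hausdorff metric. The limit is a continuum joining these points for the limiting weight, and it lies in $\Sp\cup\{\mathfrak o\}$. Since a single arc issues from $\mathfrak o$, the label $J$ belongs to the limiting principal class.

The nonempty closed sets
\[
\{t:010\in B^t\}\qquad\text{and}\qquad\{t:101\in B^t\text{ or }111\in B^t\}
\]
cover $[0,1]$, so they have a common point $t$. Then $B^t$ contains at least two symmetric words, and hence all three. The order $<_-$ is
\[
001,\quad011,\quad010,\quad110,\quad111,\quad101,\quad100.
\]
If $110$ belonged to another class, that class would have a second element, lying before $010$ or after $111$. Each of the two classes would then have an element between two elements of the other, contrary to Theorem~\ref{Th1.2}(i). So $110\in B^t$, and $011\in B^t$ by reflection. The remaining words $100$ and $001$ both have $|J|=1$, so by \eqref{Eq6.1} they cannot form a nonprincipal class. Thus $K(b^t)=1$.
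\end{proof}

\section{Examples and further questions}\label{Sec7}

The bound \eqref{Eq1.2} becomes informative at $n=18$. For small $n$, the bound \eqref{Eq1.3} and Theorem~\ref{Th1.3} give the following values.
\[
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7&8\\\hline
K_n\ge&1&1&2&3&9&20&47\\
K_n\le&1&1&6&16&28&64&120
\end{array}
\]

After an affine change of variable, the sine weights of \cite{FL} become
\[
b_n(x)=\sin\bigl((2n-1)\pi(x+1)/2\bigr).
\]
They are even model weights, so $K(b_n)=(1+o(1))2^{n-1}$ for every $p>1$. For $b_2$, Theorem~\ref{Th1.3}(ii) places both nonsymmetric curves in the principal component. For large $n$, Theorem~\ref{Th1.4} shows that only $O(2^{n/2})$ of the $2^n-1$ curves are connected to any symmetric solution.

Hypothesis $(H)$ also admits the weights of Moore--Nehari type in \cite{CLT}, which equal $1$ on $n$ intervals and vanish between them. Theorem~\ref{Th1.1} gives at least $2^n-1$ positive solutions for very negative $\lambda$, the lower bound conjectured in \cite[Rem.~2.2]{CLT}. It also distributes them among at least $(1-o(1))2^{n-1}$ components.

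We have not determined $K_n$ exactly for $n\ge4$. For even $n$ our results give
\[
2^{n/2-1}\le2^{n-1}-K_n\le11\cdot2^{3n/4},
\]
and the true exponent is open. We also do not know whether the weights of Theorem~\ref{Th1.3}(iii) have additional compact components, or which of the partitions allowed by Theorem~\ref{Th1.2} and \eqref{Eq6.1} are realized by model weights.

\end{document}
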